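\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{result}{Result}
\numberwithin{equation}{section}
\newcommand{\pl}{\partial}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Jm}{\mathsf J}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\bl}{\mathbf l}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{ELECTRIC DIPOLE MOMENT FROM A THREE-FLAVOUR\\ RANDALL-SUNDRUM WALL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that bulk loops of five dimensional QED give an electric
dipole moment (EDM) to a fermion bound to a Randall-Sundrum wall. We determine
when this happens and compute the effect. With one flavour, as in the proposal,
or with two, the EDM vanishes to all orders. With three flavours a one-loop EDM
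is induced for every warp factor. We prove that its Kaluza-Klein sum converges
uniformly in the wall thickness, and we obtain an exact formula for the light
fermion on a thin wall. At weak curvature the formula reduces to a quadrature
of algebraic functions. For nearly equal bulk masses it is evaluated in closed
form, with coefficient $(33\pi+36\ln2-128)/256$.
\end{abstract}

\section{Introduction}
The electric dipole moment (EDM) $d$ of a Dirac particle is the coefficient in
\begin{equation}
{\cal L}_{\rm EDM}=-\frac i2\,d\;\bar\psi\sigma^{\mu\nu}\gamma_5\psi\,F_{\mu\nu},
\label{edm}
\end{equation}
in the basis where the mass is real and positive. This operator is odd under CP.
The limits $|d_e|<4.1\times10^{-30}\,e\cdot$cm \cite{Roussy} and
$|d_n|<1.8\times10^{-26}\,e\cdot$cm \cite{Abel} make it a sensitive test of
extra dimensions.

Thirring found (\ref{edm}) at tree level in Kaluza-Klein (KK) theory
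\cite{Thirring}. Ichinose \cite{I02,I07} proposed a quantum counterpart in the
Randall-Sundrum (RS) geometry \cite{RS}. In his model one charged fermion is
bound to a kink $\Phi(y)$, as in Ref.~\cite{RuSh}, and a bulk loop is expected
to induce
\begin{equation}
\epsilon^{MNPQR}\,\pl_P\Phi\;F_{MN}\,\bar\Psi\Sigma_{QR}\Psi ,
\label{ich}
\end{equation}
which becomes (\ref{edm}) on a thin wall. The coefficient was not calculated.

Several related effects are known. In flat space a Wilson line gives a finite
one-loop EDM \cite{GW,ALM}. In RS models with an electroweak Higgs field, dipole
operators were estimated in Ref.~\cite{APS}. Their finiteness was studied by
power counting in Refs.~\cite{ABP,CGTT}, and the gauge loops were integrated
numerically in a slice of AdS$_5$ in Refs.~\cite{BDR,BMR,MNS}. An estimate for
a flat domain wall is given in Ref.~\cite{ORV}. The source of CP violation
that we use is a bulk mass matrix which does not commute with the Yukawa matrix
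of the kink. It is due to Refs.~\cite{NP,GHPSS,HPSS}, where it was applied to
leptogenesis, quark mixing and the strong CP problem. We know of no calculation
of the one-loop EDM that it induces.

We take the model of Ref.~\cite{I07} with $N$ flavours. There is one real kink
and one photon, with no Wilson line and no electroweak sector. We show the
following.
\begin{description}
\item[(i)] For $N\le2$ no EDM is induced at any order. In particular the
coefficient of (\ref{ich}) in Ref.~\cite{I07} is zero (Sec.~2).
\item[(ii)] For any $N$, warp factor and wall profile, the one-loop EDM is a sum
over photon levels $n$ with terms $O(n^{-2})$, uniformly in the wall thickness
(Secs.~3 and 4).
\item[(iii)] For $N=3$ the bulk mass eigenstates on the two sides of a thin
wall are related by a Kobayashi-Maskawa matrix \cite{KM}, with angles
$\theta_+,\theta_-,\theta$ and phase $\delta$. As $\theta\to0$ a wall fermion
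becomes light, and
\begin{equation}
d\to\frac{e\,e_5^2}{16\pi^2}\,D\,\sin\delta ,
\label{main}
\end{equation}
where $e$ and $e_5$ are the 4D and 5D charges. We give $D$ exactly for any warp
factor (Sec.~5).
\item[(iv)] For every warp factor, $D\neq0$ for almost all bulk masses, provided
$\sin2\theta_\pm\ne0$. At weak curvature, with all bulk masses close to
$\bar M$ in modulus,
\begin{equation}
D\simeq-\frac{33\pi+36\ln2-128}{256}\,\sin2\theta_+\sin2\theta_-\,
\frac{(\alpha_1-\alpha_2)(\beta_1-\beta_2)}{\bar M^2}.
\label{closed}
\end{equation}
Here $\alpha_{1,2}$ and $\beta_{1,2}$ are the positive bulk masses on the two
sides (Sec.~6).
\end{description}
Thus the mechanism can operate if and only if $N\ge3$. Item (i) is a short
application of a known symmetry argument. The new calculations are
(ii)--(iv).

\section{The Model and its CP Symmetry}
The geometry is
\begin{equation}
ds^2=a^2\eta_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad a=e^{-\sigma(y)},\qquad
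|y|\le r_c ,
\end{equation}
with $\eta={\rm diag}(+,-,-,-)$. The function $\sigma$ is any Lipschitz function
with $\sigma(0)=0$, and we put $\omega=\sup|\pl_y\sigma|$. The RS case is
$\sigma=\omega|y|$. As in Ref.~\cite{I07}, $r_c$ is an infrared cutoff, and the
metric and the real scalar $\Phi(y)$ are backgrounds. The Lagrangian is
\begin{equation}
\sqrt{|g|}\Big[-\tfrac14F_{MN}F^{MN}
+\bar\Psi\big\{i\Gamma^M(\nabla_M+ie_5A_M)-M(y)\big\}\Psi\Big],\qquad
M(y)=M_0+G\,\Phi(y).
\label{lag}
\end{equation}
Here $M_0$ and $G$ are Hermitian $N\times N$ matrices, $\Phi$ is bounded,
$\Gamma^y=i\gamma_5$ and $\gamma_5\psi_R=\psi_R$. At $y=\pm r_c$ we impose
\begin{equation}
A_y=\pl_yA_\mu=0,\qquad \gamma_5\Psi=\pm S_\pm\Psi,\qquad S_\pm=\sgn M(\pm r_c),
\label{bc}
\end{equation}
with $M(\pm r_c)$ invertible. This choice keeps the zero modes that decay away
from the wall.

Put $\psi=a^2\Psi$ and $dz=dy/a$. A prime means $d/dz$, and inner products and
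norms are those of $L^2(dz)$ unless stated otherwise. The fermion action is
\begin{equation}
\int d^4x\,dz\Big[\bar\psi\, i\gamma^\mu(\pl_\mu+ie_5A_\mu)\psi
-\big\{\bar\psi_L(Q+ie_5A_z)\psi_R+{\rm h.c.}\big\}\Big],\qquad
Q=\pl_z+W,\quad W=aM .
\label{act}
\end{equation}
By (\ref{bc}), the end values of $\psi_L$ and $\psi_R$ lie in complementary
orthogonal subspaces. Hence $Q^\dagger=-\pl_z+W$ is the adjoint of $Q$.

Now apply the usual 4D CP transformation to each flavour at fixed $z$, together
with $A_\mu\to-A^\mu$, $A_z\to-A_z$ and $\Phi\to\Phi$. The bilinears
$\bar\psi_{Li}\psi_{Rj}$ and $\bar\psi_{Li}\psi_{Rj}'$ go into their Hermitian
conjugates. So (\ref{act}), (\ref{bc}) and the background are invariant when
$M_0$ and $G$ are real. The same holds for higher derivative and Pauli-Villars
regulators with real coefficients. A Chern-Simons term is invariant too, because
it changes sign both under $A\to-A$ and under the reflection of three
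coordinates. No CP-odd term is then induced at any order.

To see when a real basis exists, take $G={\rm diag}(g_i)$. For $N\le2$ a
rephasing makes $M_0$ real. For $N=3$,
\begin{equation}
\det[M_0,G]=\pm2i\,(g_1-g_2)(g_2-g_3)(g_3-g_1)\,
\im\big[(M_0)_{12}(M_0)_{23}(M_0)_{31}\big].
\end{equation}
If the last factor vanishes, a rephasing again suffices. If two $g_i$ coincide,
a rotation in their plane makes that factor vanish. This is Jarlskog's criterion
\cite{Jarlskog}, stated for bulk mass matrices in Ref.~\cite{HPSS}.

\begin{result}
If $N\le2$, or if $N=3$ and $\det[M_0,G]=0$, then every non-degenerate massive
mode has $d=0$ to all orders of perturbation theory.
\end{result}

For $\Phi=\Phi(y)$ the operator (\ref{ich}) is proportional to $\pl_y\Phi$ times
(\ref{edm}). It is CP-odd, so it is not induced in the one-flavour model. The
argument is unchanged for $r_c=\infty$, for the $Z_2$ projection used in
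Ref.~\cite{I07}, and when $\Phi$ and the metric fluctuate.

\section{Mode Expansion and One-Loop Dipole Moment}
The gauge field is expanded as $A_\mu=\sum_{n\ge0}f_nV^n_\mu$ and
$A_z=\sum_{n\ge1}h_n\phi_n$, where
\begin{equation}
f_n'=\mu_nh_n,\qquad h_n'=-\mu_nf_n-\frac{a'}{a}h_n,\qquad h_n|_{y=\pm r_c}=0 .
\label{fh}
\end{equation}
Each of the real families $\{f_n\}$ and $\{h_n\}$ is orthonormal in $L^2(dy)$.
The $f_n$ are the Neumann eigenfunctions of $L=-\pl_ya^2\pl_y$, with eigenvalues
$\mu_n^2$. The zero mode is constant, so $e=e_5/\sqrt{2r_c}$. In the Feynman
gauge $V^n_\mu$ and $\phi_n$ both have mass $\mu_n$.

The normalized fermion modes satisfy $Q\chi^j_R=m_j\chi^j_L$ and
$Q^\dagger\chi^j_L=m_j\chi^j_R$. We assume that there is no massless mode and
that the lowest mass $m>0$ is non-degenerate. We compute the EDM of this mode
and call its wave functions $\chi_L,\chi_R$. The mode equations give
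$(\chi_L^\dagger\chi_R)'=m(|\chi_L|^2-|\chi_R|^2)$, and $\chi_L^\dagger\chi_R$
vanishes at the ends. Hence
\begin{equation}
\im\,\chi_L^\dagger(z)\chi_R(z)=0\qquad\text{for every } z .
\label{cur}
\end{equation}

Fix $n\ge1$ and drop this index. With $\psi_j$ and $\psi$ now denoting 4D
fields, the interaction is
\[
-e_5\bar\psi_j\big[\slashed V(g_LP_L+g_RP_R)+\phi\,(Y_LP_L+Y_RP_R)\big]\psi ,
\]
together with its conjugate when the two modes differ. The couplings are
\begin{equation}
g_{L,R}=\langle\chi^j_{L,R}|f\chi_{L,R}\rangle,\qquad
Y_R=i\langle\chi^j_L|h\chi_R\rangle,\qquad
Y_L^*=i\langle\chi_L|h\chi^j_R\rangle .
\end{equation}
From $[Q,f]=\mu h$ we get $\mu Y_R=i(m_jg_R-mg_L)$ and
$\mu Y_L^*=i(mg_R^*-m_jg_L^*)$. Therefore
\begin{equation}
\im(Y_L^*Y_R)=\frac{m_j^2-m^2}{\mu^2}\,\im(g_L^*g_R).
\label{ward}
\end{equation}

The external photon couples as $e\gamma^\mu$ times the unit matrix in mode
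space. Self-energies, tadpoles, and kinetic and mass counterterms only rescale
and rotate the modes, so they give no dipole term at order $ee_5^2$. Vacuum
polarization gives none either. A Chern-Simons term, which may be needed to
cancel anomalies at the two ends, is of order $e_5^3$ and first enters at higher
order. What remains is the triangle with the photon attached to the internal
fermion.

This triangle is a standard one (cf.\ Ref.~\cite{Leveille}). Its part even in
$m_j$ contains only the moduli of the couplings and conserves CP. In the part
linear in $m_j$, let $\ell,\ell'$ be the internal fermion momenta, $p,p'$ the
external ones, and $x$ the sum of the two fermion Feynman parameters. Up to
terms proportional to $\gamma^\mu$, the vector and scalar numerators become
\[
\gamma^\nu(\slashed\ell'\gamma^\mu+\gamma^\mu\slashed\ell)\gamma_\nu
\to4(1-x)(p+p')^\mu,\qquad
\slashed\ell'\gamma^\mu+\gamma^\mu\slashed\ell\to-x\,(p+p')^\mu .
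\]
The momentum integral converges. It supplies the factor
$\mp(ee_5^2m_j/16\pi^2)\int_0^1x\,dx/\Delta(m_j)$, with the upper sign for the
vector, where
\begin{equation}
\Delta(\lambda)=x\lambda^2+(1-x)\mu^2-x(1-x)m^2 .
\end{equation}
The Gordon identities replace $(p+p')^\mu$ by $-i\sigma^{\mu\nu}(p'-p)_\nu$, and
$d$ is the imaginary part of the coefficient of
$i\sigma^{\mu\nu}(p'-p)_\nu P_R$. So the pair $(j,n)$ contributes
\begin{equation}
\frac{ee_5^2m_j}{16\pi^2}\int_0^1\!dx\,
\frac{4x(1-x)\im(g_L^*g_R)+x^2\im(Y_L^*Y_R)}{\Delta(m_j)}
=\frac{ee_5^2}{16\pi^2}\,m_jK(m_j)\,\im(g_L^*g_R).
\label{pair}
\end{equation}
Here we used (\ref{ward}) and defined, for $\lambda\ge m$,
\begin{equation}
K(\lambda)=\int_0^1\!dx\,\frac{4x(1-x)+x^2(\lambda^2-m^2)/\mu^2}{\Delta(\lambda)}
=\frac1{2\mu^2}+\int_0^1\!dx\,\frac{3x(1-x)-x^3m^2/\mu^2}{\Delta(\lambda)} .
\label{K}
\end{equation}
The first integrand lies between $0$ and $5x/\mu^2$. The level $n=0$ has real
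diagonal couplings and does not contribute.

Let $H=QQ^\dagger$. By completeness,
$\sum_jm_jK(m_j)g_L^*g_R=\langle f\chi_L|K(\sqrt H)Qf\chi_R\rangle$.
We have $Qf\chi_R=mf\chi_L+\mu h\chi_R$, and the first term gives a real number.
We arrive at
\begin{equation}
d=\frac{ee_5^2}{16\pi^2}\sum_{n\ge1}\im T_n,\qquad
T_n=\mu_n\big\langle f_n\chi_L\big|K_n(\sqrt H)\,h_n\chi_R\big\rangle .
\label{sum}
\end{equation}

\section{Convergence of the Kaluza-Klein Sum}
The size of $K$ alone gives $T_n=O(1/n)$, which is not enough. We gain one more
power without using any derivative of $M$. On $\chi=(\chi_L,\chi_R)$ define
\begin{equation}
\Dc=\begin{pmatrix}0&Q\\Q^\dagger&0\end{pmatrix}=\Jm\pl_z+\tau_1W,\qquad
\Jm=i\tau_2,\qquad \Dc\chi=m\chi ,
\end{equation}
where $\tau_i$ are Pauli matrices. The vectors $u_\pm=f\chi\pm h\Jm\chi$ obey
the boundary conditions, because $h$ vanishes at the ends. From (\ref{fh}) and
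$[\tau_1,\Jm]=-2\tau_3$ we find
\begin{equation}
(\Dc\mp\mu)u_\pm=w_\pm,\qquad
w_\pm=mf\chi\pm h\Big(\frac{a'}a+m\Jm-2\tau_3W\Big)\chi .
\label{quasi}
\end{equation}
No factor of $\mu$ appears in $w_\pm$. Now $f\chi=(u_++u_-)/2$, the upper block
of $|\Dc|$ is $\sqrt H$, and $||\lambda|-\mu|\le|\lambda\mp\mu|$. It follows that
\begin{equation}
\|(\sqrt H-\mu)f\chi_L\|\le\max_\pm\|w_\pm\| .
\label{near}
\end{equation}

Next we bound the slope of $K$ for $\mu\ge2m$. With $\nu^2=\mu^2-m^2$ we have
$\Delta\ge x\lambda^2+(1-x)\nu^2$. This gives
$\Delta^2\ge(x\lambda^2)^{1/2}((1-x)\nu^2)^{3/2}$ and
$\int_0^1dx/\Delta^2\le(\lambda\nu)^{-2}$. Applying these to the two terms in
the last integral of (\ref{K}), we get
\begin{equation}
|\pl_\lambda K|\le\frac{9\pi}{4\nu^3}+\frac{2m}{\mu^2\nu^2}\le\frac{13}{\mu^3}
\qquad(\lambda\ge m).
\label{lip}
\end{equation}
By (\ref{cur}), the constant $K(\mu)$ can be subtracted from $K(\sqrt H)$
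without changing $\im T_n$. Then (\ref{near}) and (\ref{lip}) give
$|\im T_n|\le13\mu^{-2}\|h\chi_R\|\max_\pm\|w_\pm\|$.

It remains to bound the photon modes. The function $E=f^2+h^2$ satisfies
$|\pl_yE|\le2\omega E$ and $\int E\,dy=2$. Hence $E\le e^{4\omega r_c}/r_c$.
The min-max principle for $L$ gives $\mu_n\ge(\min a)\,n\pi/2r_c$. Altogether,
for $\mu_n\ge2m$,
\begin{equation}
|\im T_n|\le\frac{19\,e^{4\omega r_c}}{r_c\,\mu_n^2}
\Big[2m+\sup_y a\,(\omega+2\|M\|)\Big]=O(n^{-2}).
\label{bound}
\end{equation}
This bound has two consequences.

\medskip\noindent(A) Independence of the cutoff

Multiply (\ref{pair}) by $\rho(m_j/M_*,\mu_n/M_*)$, where $\rho$ is real,
Lipschitz and of compact support, with $\rho(0,0)=1$. Only $\mu_n=O(M_*)$
contributes, so $\rho K$ still has slope $O(\mu_n^{-3})$, uniformly in $M_*$.
By dominated convergence the sum tends to (\ref{sum}) as $M_*\to\infty$.
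On dimensional grounds a local regulator could also leave a finite
flavour-blind term $F_{MN}\bar\Psi\Sigma^{MN}\Psi$. Its EDM is proportional to
$\im\int a^{-1}\chi_L^\dagger\chi_R\,dz$, which vanishes by (\ref{cur}).

\medskip\noindent(B) Continuity in the background

Let $\sigma$ converge uniformly, let $M$ converge in $L^1(dy)$, and let $S_\pm$
converge, with $\omega$ and $\sup\|M\|$ bounded. The equation $(\Dc-\zeta)u=F$
reads $(\Jm\pl_y+\tau_1M-\zeta e^\sigma)u=e^\sigma F$. Its fundamental solution
converges uniformly, and so does its Green function for non-real $\zeta$. After
the Hilbert spaces are identified by $u\to e^{\sigma/2}u$, the resolvent
converges in norm. The same argument applies to (\ref{fh}).

Extend $K$ by the constant $K(m)$ below $\lambda=m$. It is then jointly
continuous in $\lambda\in[0,\infty]$, $m\ge0$ and $\mu>0$. So each $T_n$
converges, and by (\ref{bound}) so does $d$. This remains true when $m\to0$,
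provided $\chi_L$ and $\chi_R$ converge.

\begin{result}
For any warp factor and bounded wall profile, if the lightest mode is massive
and non-degenerate, its one-loop EDM is the absolutely convergent sum
(\ref{sum}). It is independent of the cutoff in the sense of {\rm(A)} and
continuous in the sense of {\rm(B)}.
\end{result}

In particular, for $\pl_y\sigma=\omega\tanh ky$ and $\Phi=\Phi_0\tanh ky$, the
thin wall limit $k\to\infty$ commutes with the KK sum.

\section{Thin Wall with Three Flavours}
For a thin wall, $M(y)=M_\pm=M_0\pm G\Phi_0$ on $\pm y>0$. Any two Hermitian
matrices arise in this way. We take $N=3$ and eigenvalues
\begin{equation}
M_+:\ (\alpha_1,\alpha_2,-\alpha_0),\qquad M_-:\ (\beta_1,\beta_2,-\beta_0),
\qquad \alpha_i,\beta_i>0 .
\end{equation}
Let $\br,\bv,\bl$ be a real orthonormal flavour basis, and write
\begin{equation}
[x_1,x_2]_\vartheta=\begin{pmatrix}
x_1\cos^2\vartheta+x_2\sin^2\vartheta&(x_2-x_1)\sin\vartheta\cos\vartheta\\
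(x_2-x_1)\sin\vartheta\cos\vartheta&x_1\sin^2\vartheta+x_2\cos^2\vartheta
\end{pmatrix}.
\end{equation}
The matrix $M_+$ is $[\alpha_1,\alpha_2]_{\theta_+}$ in the plane $(\br,\bv)$
and $-\alpha_0$ on $\bl$. The matrix $U^\dagger M_-U$ is
$[\beta_1,\beta_2]_{\theta_-}$ in the plane $(\bl,\bv)$ and $-\beta_0$ on $\br$,
where
\begin{equation}
U\br=\br\cos\theta+\bl\,e^{i\delta}\sin\theta,\qquad
U\bl=\bl\cos\theta-\br\,e^{-i\delta}\sin\theta,\qquad U\bv=\bv .
\end{equation}
The two eigenbases are thus related by three plane rotations and one phase,
which is the standard form of a general mixing matrix.

\medskip\noindent(A) The light fermion

By (\ref{bc}), the value at $y=0$ of a right-handed zero mode must lie in the
positive subspace of $M_+$ and in the negative subspace of $M_-$. For a
left-handed zero mode the signs are reversed. So there is no zero mode for
$0<\theta<\pi/2$. At $\theta=0$ there is exactly one of each chirality:
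\begin{equation}
\chi_R=N_R\,e^{-M_\pm y}\br,\qquad \chi_L=N_L\,e^{M_\pm y}\bl\qquad(\pm y>0),
\label{zero}
\end{equation}
with normalization constants $N_{L,R}>0$. Both are real and decay at least like
$e^{-b|y|}$, where $b=\min(\alpha_i,\beta_i)$. Also $\chi_L^T\chi_R=0$ at every
point. From now on quantities at $\theta>0$ carry a superscript $\theta$.

By Sec.~4(B), the lowest mass is non-degenerate for small $\theta$ and tends to
zero. We choose the common phase so that $\chi_R^\theta\to\chi_R$; the mode
equation makes this convergence uniform. Then $\chi_L^\theta$ approaches
$\chi_L$ up to a phase, which we now find. Let $\tilde\chi_L$ equal $\chi_L$ for
$y>0$ and $U\chi_L$ for $y<0$. It obeys the boundary conditions and is
annihilated by $Q^{\theta\dagger}$ on each side. Integration by parts leaves
only its jump:
\[
m\langle\tilde\chi_L|\chi_L^\theta\rangle
=\langle\tilde\chi_L|Q^\theta\chi_R^\theta\rangle
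=N_L(U\bl-\bl)^\dagger\chi_R^\theta(0)
=-\theta e^{i\delta}N_LN_R\,(1+o(1)).
\]
Hence $m\simeq N_LN_R\,\theta$ and $\chi_L^\theta\to-e^{i\delta}\chi_L$.
Therefore $T_n^\theta\to-e^{-i\delta}T_n$, where $T_n$ is evaluated with
(\ref{zero}) and is real. This proves (\ref{main}) with $D=\sum_nT_n$.

At $m=0$ the substitution $x=\mu^2/(\mu^2+s)$ turns (\ref{K}) into
\[
K(\lambda)=\frac1{2\mu^2}+3\int_0^\infty\!ds\,
\frac{s\,\mu^2}{(\mu^2+s)^3(\lambda^2+s)} .
\]
The constant drops out of $T_n$ because $\chi_L^T\chi_R=0$. Thus
\begin{gather}
D=3\int_0^\infty\!ds\,s\,\mathcal I(s),\qquad
\mathcal I(s)=\sum_{n\ge1}\frac{\mu_n^2\,X_n(s)}{(\mu_n^2+s)^3},\label{D}\\
X_n(s)=\mu_n\langle f_n\chi_L|(H+s)^{-1}h_n\chi_R\rangle
=\langle f_n\chi_L|Q(Q^\dagger Q+s)^{-1}f_n\chi_R\rangle .\label{X}
\end{gather}
The exchange of sum and integral is justified by (\ref{Xb}) below.

\medskip\noindent(B) Summation of the fermion tower

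Let $\Xi(y;s)$ be the matrix solution of $(Q^\dagger Q+s)\Xi=0$ on each side of
the wall, with $\Xi(0)=1$. At the ends, $\Xi$ obeys the right-handed boundary
condition and $Q\Xi$ the left-handed one. On each side $\Xi$ is diagonal in the
eigenbasis of $M_\pm$. For $\sigma=\omega|y|$, the entry belonging to an
eigenvalue $\lambda$ is $e^{\omega|y|/2}$ times a combination of modified Bessel
functions of order $\lambda/\omega\pm\frac12$ and argument
$\sqrt s\,e^{\omega|y|}/\omega$. Put
\begin{equation}
\Lambda(s)=Q\Xi(0^-)-Q\Xi(0^+).
\end{equation}

Consider the form $\|Q\xi\|^2+s\|\xi\|^2$. Integration by parts shows that the
functions $\Xi c$, $c\in\mathbb C^3$, are orthogonal in this form to all $\xi$
with $\xi(0)=0$. It also shows that the form equals $c^\dagger\Lambda c$ on
$\Xi c$. So $\Lambda>0$, and we have Krein's formula
\[
(Q^\dagger Q+s)^{-1}F=\xi_D+\Xi\,\Lambda^{-1}\!\int\Xi F\,dz ,
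\]
where $\xi_D$ solves the problem with the added condition $\xi_D(0)=0$.

Take $F=f_n\chi_R$. In the problem for $\xi_D$ the two sides decouple, and so do
the eigenspaces of $M_\pm$. Thus $Q\xi_D$ lies in the plane $(\br,\bv)$ for
$y>0$ and along $\br$ for $y<0$. It is orthogonal to $\chi_L$ at every point.
Only the finite rank term survives:
\begin{equation}
X_n=b_L^T\Lambda^{-1}b_R,\qquad
b_R=\int f_n\,\Xi\chi_R\,dz,\qquad b_L=\int f_n\,(Q\Xi)\chi_L\,dz .
\label{krein}
\end{equation}

\medskip\noindent(C) Analyticity in the masses

At $m=0$, (\ref{quasi}) holds with $w_\pm=\pm w_n$, where
$w_n=h_n(a'/a-2\tau_3W)\chi$. It gives
\[
\Big[\frac1{\Dc-\zeta}-\frac1{\pm\mu_n-\zeta}\Big]u_\pm
=-\frac{(\Dc-\zeta)^{-1}w_\pm}{\pm\mu_n-\zeta}.
\]
Suppose that $\|(\Dc-\zeta)^{-1}\|\le c_0/|\zeta|$ for imaginary $\zeta$. For
real masses this holds with $c_0=1$. Taking the difference of
$\zeta=\pm i\sqrt s$, we obtain
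\[
\big\|\big[(\Dc^2+s)^{-1}-(\mu_n^2+s)^{-1}\big]f_n\chi\big\|
\le\frac{c_0\|w_n\|}{s\,\mu_n}.
\]
The subtracted number does not contribute to (\ref{X}), again because
$\chi_L^T\chi_R=0$. Hence
\begin{equation}
|X_n(s)|\le\frac{c_0}s\,\|h_n\chi_R\|\,\|w_n\| ,
\label{Xb}
\end{equation}
and (\ref{D}) converges absolutely.

Now give the six masses small complex shifts, keeping the eigenvectors and
$S_\pm$ fixed, and replace adjoints by transposes. The functions (\ref{zero})
remain exact, pointwise orthogonal zero modes, and they are holomorphic in the
masses. Let $\gamma$ be the least non-zero eigenvalue of the unshifted $|\Dc|$,
and let the shift of $\Dc$ have norm at most $\gamma/4$.

The Neumann series gives $\|\zeta(\Dc-\zeta)^{-1}\|\le2$ on the circle
$|\zeta|=\gamma/2$ and on the imaginary axis outside it. The spectral projection
for this circle has rank two, so its range is spanned by the two zero modes.
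Then $\zeta(\Dc-\zeta)^{-1}$ is holomorphic inside the circle, and the maximum
principle extends the bound there. So (\ref{Xb}) holds with $c_0=2$, and
(\ref{D}) converges uniformly to a holomorphic function.

\begin{result}
For every warp factor and every $r_c$, the one-loop EDM of the light fermion has
the limit (\ref{main}) as $\theta\to0^+$, with $D$ given by (\ref{D}) and
(\ref{krein}). The function $D$ is real analytic in the six masses on
$(0,\infty)^6$.
\end{result}

\section{Weak Curvature Limit and Explicit Evaluation}
We now fix the masses and let $\omega\to0$ and $r_c\to\infty$. No condition is
put on $\omega r_c$, so the total warping may be large. Below, $C$ denotes
constants that are independent of the geometry once $\omega\le b/4$ and
$r_c\ge1/b$.

\medskip\noindent(A) Passage to the limit

We first dominate the integrand of (\ref{D}). Since
$Q\chi_R=Q^\dagger\chi_L=0$, both factors $f_n$ in the last form of (\ref{X})
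can be replaced by $f_n-f_n(0)=\mu_n\int_0^ye^\sigma h_n\,dy$. Bessel's
inequality for $\{h_n\}$ gives
\[
\sum_n\mu_n^{-2}\big(f_n(y)-f_n(0)\big)^2\le|y|\,e^{2\omega|y|}.
\]
Also $\|Q(Q^\dagger Q+s)^{-1}\|\le1/(2\sqrt s)$ and
$\mu^4/(\mu^2+s)^3\le1/s$. The Schwarz inequality and the decay of (\ref{zero})
then give $s|\mathcal I(s)|\le Cs^{-1/2}$.

For $s\ge b^2$ we use (\ref{Xb}) instead. It gives
\[
s|\mathcal I(s)|\le\frac Cs\int dy\,e^{-b|y|}\sum_n\frac{h_n(y)^2}{\mu_n^2+s}.
\]
Since $\pl_y(ah_n)=-\mu_nf_n$, the last sum is the supremum of
$h(y)^2\big/\int\{(\pl_y(ah))^2+sh^2\}\,dy$ over finite combinations $h$ of the
$h_n$. On an interval of length $s^{-1/2}$ containing $y$, any function $g$
satisfies $g(y)^2\le2s^{-1/2}\int\{(\pl_yg)^2+sg^2\}\,dy$. With $g=ah$ this
bounds the sum by $Ce^{2\omega|y|}s^{-1/2}$. Therefore
\begin{equation}
s|\mathcal I(s)|\le C\min(s^{-1/2},s^{-3/2}).
\label{dom}
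\end{equation}

Next fix $s>0$. By (\ref{krein}),
\begin{equation}
\mathcal I(s)=\sum_{i,j}(\Lambda^{-1})_{ij}
\big\langle (e^\sigma(Q\Xi)\chi_L)_i\,\big|\,L(L+s)^{-3}\,
(e^\sigma\Xi\chi_R)_j\big\rangle_{L^2(dy)} .
\label{op}
\end{equation}
On its own side, each diagonal entry $\xi$ of $\Xi$ minimizes
$\|Q\xi\|^2+s\|\xi\|^2$ subject to $\xi(0)=1$. The minimum is $|Q\xi(0)|$, and a
fixed trial function bounds it. Along a subsequence the initial data converge,
so $\xi$ and $Q\xi$ converge locally uniformly to a solution of the flat
equation. This solution is square integrable by Fatou's lemma, which determines
it. Hence
\[
\Xi\to e^{-\kappa_\pm|y|},\qquad
\Lambda\to(\kappa_+-M_+)+(\kappa_-+M_-),\qquad \kappa_\pm=(s+M_\pm^2)^{1/2}.
\]
The norms of $\Xi$ and $Q\Xi$ are bounded and (\ref{zero}) decays exponentially.
So the two vectors in (\ref{op}), extended by zero, converge in
$L^2(\mathbb R,dy)$.

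Finally, $L\varphi\to-\pl_y^2\varphi$ in $L^2$ for every smooth $\varphi$ of
compact support. Thus $(L+s)^{-1}(s-\pl_y^2)\varphi\to\varphi$, and
$(L+s)^{-1}\to(s-\pl_y^2)^{-1}$ strongly. With (\ref{dom}) and a Fourier
transformation we conclude that
\begin{equation}
D\to D_\infty=3\int_0^\infty\!ds\,s\int_{-\infty}^\infty\frac{dq}{2\pi}\,
\frac{q^2}{(q^2+s)^3}\;b_L^T\Lambda^{-1}b_R .
\label{flat}
\end{equation}
Here $f_n$ is replaced by $e^{iqy}$ in $b_R$ and by $e^{-iqy}$ in $b_L$.

\medskip\noindent(B) Factorization

For $i=0,1,2$ define
\begin{equation}
A_i=\alpha_i+\sqrt{\alpha_i^2+s},\qquad B_i=\beta_i+\sqrt{\beta_i^2+s}.
\end{equation}
Let $\bA=[A_1,A_2]_{\theta_+}$ act in the plane $(\br,\bv)$ and
$\bB=[B_1,B_2]_{\theta_-}$ in the plane $(\bl,\bv)$. Then
\begin{gather}
\Lambda=\big(s\bA^{-1}\oplus A_0\big)+\big(\bB\oplus s/B_0\big),\\
b_R=\frac{N_R}{B_0+iq}\,\frac{\bA+B_0}{\bA-iq}\,\br,\qquad
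b_L=\frac{iq\,N_L}{A_0+iq}\,\frac{\bB+A_0}{\bB-iq}\,\bl .
\end{gather}
The matrix $\Lambda$ is tridiagonal, with $\Lambda_{rl}=0$. Its determinant is
$sZ/(A_1A_2B_0)$, where
\begin{equation}
Z=s\,(A_0+\bB_{ll})(B_0+\bA_{rr})+(A_1A_2+B_0\bA_{vv})(B_1B_2+A_0\bB_{vv}).
\end{equation}

Write $b_R=\gamma_R\Lambda\br+c_R\bv$ and $b_L=\gamma_L\Lambda\bl+c_L\bv$.
Three of the four terms of $b_L^T\Lambda^{-1}b_R$ vanish, and the fourth is
$c_Lc_R\Lambda_{ll}\Lambda_{rr}/\det\Lambda$. Here $c_R\Lambda_{rr}$ is the
determinant of the pair $(\Lambda\br,b_R)$ in the plane $(\br,\bv)$, and
similarly for $c_L\Lambda_{ll}$. We have
$\Lambda\br=s(\bA+B_0)\bA^{-1}\br/B_0$ and $\Lambda\bl=(\bB+A_0)\bl$. For any
functions $F$ and $\tilde F$,
\[
\det\big(F(\bA)\br,\tilde F(\bA)\br\big)
=\tfrac12\sin2\theta_+\,\big[F(A_1)\tilde F(A_2)-F(A_2)\tilde F(A_1)\big].
\]
It follows that
\begin{align}
c_R\Lambda_{rr}&=\frac{iq\,N_R\sin2\theta_+}{2}\,\frac{s}{A_1A_2B_0}\,
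\frac{(A_1-A_2)(A_1+B_0)(A_2+B_0)}{(B_0+iq)(A_1-iq)(A_2-iq)},\nonumber\\
c_L\Lambda_{ll}&=\frac{iq\,N_L\sin2\theta_-}{2}\,
\frac{(B_1-B_2)(B_1+A_0)(B_2+A_0)}{(A_0+iq)(B_1-iq)(B_2-iq)} .
\end{align}
We insert these in (\ref{flat}).

\begin{result}
As $\omega\to0$ and $r_c\to\infty$, the coefficient $D$ tends to
\begin{equation}
D_\infty=-\frac34N_LN_R\sin2\theta_+\sin2\theta_-\!\int_0^\infty\!ds\,
\frac{s\,(A_1-A_2)(B_1-B_2)}{Z}\,\mathcal K(s)\prod_{i=1,2}(A_i+B_0)(B_i+A_0),
\label{Dinf}
\end{equation}
where
\begin{gather}
\mathcal K(s)=\int_{-\infty}^\infty\frac{dq}{2\pi}\,
\frac{q^4}{(q^2+s)^3(A_0+iq)(B_0+iq)\prod_{i=1,2}(A_i-iq)(B_i-iq)},\\
\frac2{N_R^2}=\frac{\cos^2\theta_+}{\alpha_1}+\frac{\sin^2\theta_+}{\alpha_2}
+\frac1{\beta_0},\qquad
\frac2{N_L^2}=\frac{\cos^2\theta_-}{\beta_1}+\frac{\sin^2\theta_-}{\beta_2}
+\frac1{\alpha_0}.\nonumber
\end{gather}
\end{result}

By the residue theorem $\mathcal K$ is rational in $\sqrt s$, $A_i$ and $B_i$.
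So (\ref{Dinf}) is a single integral of an algebraic function, exact in the
masses and in $\theta_\pm$.

\medskip\noindent(C) Nearly equal masses

Divide (\ref{Dinf}) by $(\alpha_1-\alpha_2)(\beta_1-\beta_2)$ and let all six
masses tend to $\bar M=1$. The integrand is bounded by a constant times
$\sqrt s\,(1+s)^{-3}$, so we may take the limit inside. With
$\kappa=\sqrt{1+s}$ and $A=1+\kappa$, we have
\[
N_{L,R}\to1,\qquad Z\to8\kappa A^3,\qquad
\frac{A_1-A_2}{\alpha_1-\alpha_2},\ \frac{B_1-B_2}{\beta_1-\beta_2}\to\frac A\kappa .
\]
The $s$-integral becomes $I_0=\int_0^\infty2sA^3\kappa^{-3}\,\mathcal K\,ds$.
Put $t=\sqrt s/A$. Then $\mathcal K=A^{-7}j(t)$ with
\begin{equation}
j(t)=\int\frac{du}{2\pi}\,\frac{u^4(1-u^2)}{(u^2+t^2)^3(u^2+1)^4}
=\frac{3-2t}{16\,t\,(1+t)^6}.
\label{j}
\end{equation}
To check (\ref{j}), write $1-u^2=2-(1+u^2)$ and differentiate
\[
\int\frac{du}{2\pi}\frac{u^4}{(u^2+t^2)^3(u^2+v^2)^2}=\frac3{16\,t\,(t+v)^4}
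\]
once and twice with respect to $v^2$ at $v=1$.

We have $\kappa=(1+t^2)/(1-t^2)$ and $ds=2\kappa A^2t\,dt$. With the further
substitution $t=(1-w)/(1+w)$,
\begin{align}
I_0&=\frac14\int_0^1\frac{t^2(1-t)^2(3-2t)}{(1+t^2)^2(1+t)^4}\,dt
=\frac1{32}\int_0^1\frac{w^2+4w^3-6w^4-4w^5+5w^6}{(1+w^2)^2}\,dw\nonumber\\
&=\frac1{32}\Big[\Big(\frac{11\pi}2-\frac{52}3\Big)+(6\ln2-4)\Big].
\end{align}
The two brackets come from the even and the odd powers of $w$. Hence
\begin{equation}
\tfrac34I_0=\frac{33\pi+36\ln2-128}{256}\approx2.44\times10^{-3},
\end{equation}
which proves (\ref{closed}).

\medskip\noindent(D) Non-vanishing for an arbitrary warp factor

Fix any $\sigma$ and $r_c$, and angles with $\sin2\theta_\pm\ne0$. By (C) there
are masses for which $D_\infty\neq0$. Multiply them all by $\lambda$. Since $D$
is dimensionless, this is the same as rescaling the geometry so that
$\omega\to\omega/\lambda$ and $r_c\to\lambda r_c$. By Result~4, $D\ne0$ for
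large $\lambda$. By Result~3, $D$ is real analytic on a connected domain, so its
zero set is closed and has measure zero. Results~2 and 3 carry the conclusion
to small $\theta>0$ and to smooth walls.

\begin{result}
Let the warp factor and $r_c$ be arbitrary, and let
$\sin2\theta_+\sin2\theta_-\sin\delta\neq0$. For all bulk masses outside a
closed set of measure zero, the light fermion on the thin wall has a non-zero
one-loop EDM for all sufficiently small $\theta>0$. For each such $\theta$, the
same holds for the kink $\Phi_0\tanh ky$ with all sufficiently large $k$.
\end{result}

For $N>3$ one can add unmixed flavours of constant mass. They have no zero modes
and do not enter (\ref{sum}). Together with Result~1, this shows that the model
(\ref{lag}) can induce an EDM if and only if $N\ge3$.

\section{Discussion and Conclusion}
The expectation of Refs.~\cite{I02,I07}, that bulk loops give a wall fermion an
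EDM, fails for the one-flavour model and holds with three flavours. The kink
alone does not break CP. The phase comes from the mismatch of the bulk mass
eigenstates across the wall, and the massive KK photons transmit it to the light
fermion.

The size of the effect is set by $r_c$. Since $e_5^2=2r_ce^2$, (\ref{main})
reads $d=e\,(\alpha_{\rm em}r_c/2\pi)\,D\sin\delta$. The coefficient $D_\infty$
depends only on mass ratios, so the one-loop EDM does not fall off when all bulk
masses are raised together. In the regime of (\ref{closed}),
\begin{equation}
|d|\simeq2.8\times10^{-6}\;e\,r_c\,
\Big|\sin2\theta_+\sin2\theta_-\sin\delta\;
\frac{(\alpha_1-\alpha_2)(\beta_1-\beta_2)}{\bar M^2}\Big| .
\end{equation}
For $r_c=1\,{\rm TeV}^{-1}$ and a flavour factor of $10^{-2}$ this is about
$6\times10^{-25}\,e\cdot$cm, far above the electron limit. The number is only an
illustration, because the model has no weak interactions.

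Results 2--5 concern the term of order $ee_5^2$. The expansion in $e_5$ is made
before $\theta\to0$, and no symmetry protects a small $\theta$. Loops of $\Phi$
and of the graviton involve other couplings and were not computed. CP-odd higher
dimensional operators, if present in the bare action, would add to $d$. We have
proved non-vanishing near the light-fermion point and for thin enough walls.
Elsewhere (\ref{sum}) is valid under the assumptions of Result~2, but we have
not located its zeros.

Table~1 compares the wall with the flat circle of Ref.~\cite{GW}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & Flat circle \cite{GW} & Wall, $N\le2$ & Wall, $N=3$\\
\hline
warp factor & none & arbitrary & arbitrary\\
\hline
bulk mass & constant & $M_0+G\Phi(y)$ & $M_0+G\Phi(y)$\\
\hline
CP-odd quantity & Wilson line & none & $\det[M_0,G]$\\
\hline
EDM & one loop & zero to all orders & one loop\\
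\hline
KK sum & finite if summed & --- & terms $O(n^{-2})$, uniformly\\
 & symmetrically & & in the thickness\\
\hline
\end{tabular}
\caption{Radiative EDM in five dimensional QED.}
\end{table}

\end{document}
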